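\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem{rem}[de]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}^+}
\newcommand\F{\mathcal{F}}
\newcommand\Ent{\mathcal{H}}
\newcommand\D{\mathcal{D}}
\newcommand\K{\mathcal{K}}
\newcommand\rr{\mathfrak{r}}
\newcommand\WFR{\mathtt{WFR}}
\newcommand\KL{\mathrm{KL}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{Logarithmic convexity of the Boltzmann entropy\\ in unbalanced Optimal Transport}
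\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Boltzmann entropy is not $\lambda$-convex for the Wasserstein-Fisher-Rao distance, whatever $\lambda$. We show that convexity fails only by a logarithm: along a geodesic of length $\ell$ the defect is at most $\ell^2\log(R^2/\ell^2)$. This holds on any complete weighted Riemannian manifold under one integral condition, with no pointwise curvature bound. We deduce that the entropy generates a unique gradient flow, in the sense of evolution variational inequalities, from every finite measure. The flow is H\"older continuous in the initial datum with the optimal exponent $e^{-4t}$, and it is the limit of the JKO scheme. We apply the results to birth-death Langevin dynamics and to a tumor growth model.
\end{abstract}

\section{Introduction}

The Wasserstein theory of diffusion rests on two facts about the Boltzmann entropy. Its gradient flow is the Fokker-Planck equation \cite{JKO}, and it is convex along geodesics \cite{Mc}. On a weighted Riemannian manifold, $\lambda$-convexity of the entropy is equivalent to a pointwise lower bound on the Bakry-\'Emery curvature \cite{CMS,vRS,V}. Convexity is what turns the variational picture into uniqueness, stability and error estimates, by way of the evolution variational inequality (EVI), see \cite{AGS,MS}.

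The Wasserstein-Fisher-Rao distance $\WFR$ of \cite{CPSV,KMV,LMS18}, also called Hellinger-Kantorovich, lets mass appear and disappear. It should play the same role for reaction-diffusion equations. Gallou\"et, Laborde and Monsaingeon \cite{GM,GLM} used it to construct weak solutions by alternating transport and reaction steps, and unsplit schemes were analysed in \cite{DC,Fl}. Liero, Mielke and Savar\'e \cite{LMS23} characterized the $\lambda$-convex internal energies. Laschos and Mielke \cite{LM} proved that these generate EVI flows on compact convex domains, and the recent preprints \cite{La,Sp} pursue the EVI theory further.

The entropy itself does not fit in this picture. It is excluded from the reaction step in \cite[section 3]{GLM} for lack of convexity, and it is not $\lambda$-convex for any $\lambda\in\R$ \cite{LMS23}. Yet the gradient flow of $\Ent(\rho)=\int\rho(\log\rho-1+U)$,
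\begin{equation}\label{eq:PDE}
\partial_t\rho=\Delta\rho+\dive(\rho\nabla U)-4\rho(\log\rho+U),
\end{equation}
is the basic example of the subject. It couples linear diffusion with Gompertz growth, and after normalization of the mass it is the birth-death Langevin dynamics used for sampling \cite{LLN,LSW}. Its long-time behaviour is studied in \cite{MZ,CP}; see also \cite{MM} for stability questions motivated by differential privacy.

We prove that the entropy is convex up to a logarithm. Let $\Lambda$ be the negative part of the lowest eigenvalue of $\Ric+D^2U$, and assume only that
\[
\int e^{-U+\frac12|\nabla U|+\frac12\Lambda}\,dx<\infty .
\]
Then, along every $\WFR$ geodesic of length $\ell$ and for an explicit constant $R$,
\[
\Ent(\mu_t)\leqslant(1-t)\Ent(\mu_0)+t\Ent(\mu_1)+t(1-t)\,\ell^2\log\frac{R^2}{\ell^2}.
\]
The factor in front of the logarithm is optimal. In contrast with the Wasserstein case, the curvature need not be bounded below. We then show that this inequality is enough to generate an EVI flow $S_t$ on all finite measures. This flow solves \eqref{eq:PDE} and satisfies
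\[
\frac{\WFR(S_t\mu,S_t\nu)}R\leqslant\left(\frac{\WFR(\mu,\nu)}R\right)^{e^{-4t}},
\]
again with the optimal exponent. The JKO scheme converges to $S_t$, at an algebraic rate if the sectional curvature is bounded below. Stability of \eqref{eq:PDE} in $L^1$ is accessible by classical Osgood arguments. The estimate above is different in nature: the distance metrizes narrow convergence, so that empirical measures are admissible approximations of the data, and the estimate persists when a singular energy such as a density constraint is added.

The mechanism is the following. The second derivative of the entropy along a geodesic contains the integral of $\log\rho_t$ against the kinetic energy, which is very negative near vacuum. But mass never travels farther than $\pi/2$, so the velocity is bounded at intermediate times, and little kinetic energy can sit where the density is small. Jensen's inequality quantifies this and absorbs the negative curvature at the same time. The construction of the flow meets a second obstacle, also located at vacuum: $\WFR^2$ is not semiconcave. It is circumvented in \cite{LM} by two-sided density bounds. We control the lack of semiconcavity along the scheme by a telescoping identity, in the spirit of Morawetz estimates.

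Several tools are borrowed. The Jacobian calculus is that of \cite{CMS}, applied on a cone; Euclidean Jacobian estimates for $\WFR$ geodesics are in \cite{LMS23}. Convexity with an Osgood modulus was developed by Craig \cite{Cr} along generalized Wasserstein geodesics. The comparison of consecutive discrete velocities follows Savar\'e \cite{Sa}, and the interpolation of squared distances comes from \cite[chapter 4]{AGS}. We claim nothing new for $\lambda$-convex energies.

Section~\ref{sec:prelim} recalls the distance and describes its geodesics. The convexity inequality is proved in section~\ref{sec:convexity}. In section~\ref{sec:existence} we construct the gradient flow of any energy satisfying such an inequality. Section~\ref{sec:entropy} returns to \eqref{eq:PDE} and to birth-death dynamics, and section~\ref{sec:tumor} treats a very degenerate tumor growth model.

\section{Preliminaries}\label{sec:prelim}

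In all that follows $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $n$, with distance $d$ and volume $dx$. The set $X\subset M$ is the closure of its interior, and any two of its points are joined by a minimizing geodesic contained in $X$. The main examples are $X=M$ and convex domains of $\R^n$. We write $\M$ for the finite nonnegative Borel measures on $X$ and $|\mu|=\mu(X)$. Geodesics in $\M$ are minimizing and have constant speed on $[0,1]$.

\begin{de}[\cite{LMS18}]\label{def:WFR}
For $\mu,\nu\in\M$,
\[
\WFR^2(\mu,\nu):=\inf\int\Big(r^2+s^2-2rs\cos\big(d(x,y)\wedge\tfrac\pi2\big)\Big)\,d\Gamma(x,r,y,s),
\]
where $\Gamma$ ranges over the measures on $(X\times[0,\infty))^2$ with $x_\#(r^2\Gamma)=\mu$ and $y_\#(s^2\Gamma)=\nu$.
\end{de}

The space $(\M,\WFR)$ is complete and geodesic, and its topology is the narrow one \cite[sections 7, 8]{LMS18}. By definition $\WFR^2$ is subadditive and $1$-homogeneous in the pair $(\mu,\nu)$, and for $c\geqslant0$
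\begin{equation}\label{eq:scaling}
\WFR^2(c\mu,\nu)=c|\mu|+|\nu|-\sqrt c\,\big(|\mu|+|\nu|-\WFR^2(\mu,\nu)\big).
\end{equation}
The distance of \cite{GLM} is twice the above one computed for $d/2$. In that normalization the factor $4$ disappears from \eqref{eq:PDE} and the H\"older exponent becomes $e^{-t}$.

An \emph{arrow} is a point $x\in X$ together with a velocity $V=(a,b)\in[-1,\infty)\times T_xM$. For $t\in[0,1]$ we define $q_t\geqslant0$, $\delta_t\in[0,\frac\pi2]$ and $x_t$ by
\[
q_t\cos\delta_t=1+ta,\qquad q_t\sin\delta_t=t|b|,\qquad x_t=\exp_x(\delta_te),\quad e=b/|b|,
\]
with $\delta_t=0$ and $x_t=x$ if $b=0$. We set $q=q_1$, $\delta=\delta_1$, and require that $t\mapsto x_t$ runs along a minimizing geodesic in $X$. Then $(x_t,q_t)$ is a geodesic of speed $|V|$ for the cone metric $dr^2+r^2g$, and $|V|^2=1+q^2-2q\cos\delta$. Where $q_t>0$, the rates $\alpha=\dot q_t/q_t$ and $\beta=\dot\delta_t$ satisfy
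\begin{equation}\label{eq:cone}
q_t^2(\alpha^2+\beta^2)=|V|^2,\qquad \tfrac{d^2}{dt^2}q_t^2=2|V|^2,\qquad\dot\alpha=\beta^2-\alpha^2,\qquad\dot\beta=-2\alpha\beta .
\end{equation}

A \emph{plan} issuing from $\mu$ is a pair $A=(P,\sigma)$, where $P$ is a measure on arrows with $x_\#P=\mu$, $\sigma\in\M$, and $\|A\|^2:=\int|V|^2dP+|\sigma|<\infty$. It defines the curve
\[
\mu^A_t:=(x_t)_\#(q_t^2P)+t^2\sigma,\qquad\text{with}\quad\WFR(\mu_s^A,\mu_t^A)\leqslant|t-s|\,\|A\|.
\]
We call the mass \emph{transported} if $q>0$, \emph{annihilated} if $q=0$, and \emph{created} if it belongs to $\sigma$. The plan is \emph{optimal} if $\|A\|=\WFR(\mu_0^A,\mu_1^A)$. By subadditivity, restrictions of an optimal plan are optimal.

The \emph{reversed} plan $\bar A$ issues from $\mu_1^A$. Each transported arrow is replaced by the arrow that runs backwards from $x_1$ with parameters $(1/q,\delta)$, and receives the weight $q^2$. Created and annihilated masses are exchanged. One has $\mu_t^{\bar A}=\mu_{1-t}^A$ and $\|\bar A\|=\|A\|$.

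\begin{thm}[{\cite[theorem 8.6]{LMS18}}]\label{thm:plans}
Every geodesic of $(\M,\WFR)$ is of the form $\mu_t^A$ for an optimal plan $A$.
\end{thm}

The cited statement provides a measure on geodesics of the cone over $X$. Those leaving the vertex give $\sigma$. The others are dilated so as to start at radius $1$, and optimality forces $\delta\leqslant\pi/2$.

\begin{lem}\label{lem:separation}
If $A$ is optimal and $0<t<1$, the transported, annihilated and created parts of $\mu_t^A$ are mutually singular.
\end{lem}

\begin{proof}
Write $\mu_i=\mu_i^A$ and let $\varpi\leqslant\mu_0$ be the annihilated mass. We claim that $\varpi$-a.e.\ point is at distance at least $\pi/2$ from $\supp\mu_1$. Otherwise there are balls $B,B'$ with $\varpi(B)>0$, $\mu_1(B')>0$ and $d\leqslant\delta_0<\pi/2$ on $B\times B'$. Multiply all final radii by $\sqrt{1-\eps}$. This changes the cost by $O(\eps)$ and leaves the mass $\eps\mu_1$ to be produced. Create it outside $B'$, and obtain its part in $B'$ from $\varpi|_B$ by a product coupling with constant radii. The total cost changes by at most $O(\eps)-2\cos\delta_0\sqrt{\eps\varpi(B)\mu_1(B')}$, which is negative for small $\eps$. This proves the claim. By reversal, $\sigma$-a.e.\ point is at distance at least $\pi/2$ from $\supp\mu_0$. Finally $\sigma\leqslant\mu_1$, and a transported point $x_t$ is at distance less than $\pi/2$ from both $x_0$ and $x_1$.
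\end{proof}

We also need the classical Jacobian equation of balanced transport.

\begin{thm}[{\cite{CMS}, \cite[chapters 8, 11, 14]{V}}]\label{thm:CMS}
Let $N$ be a complete connected Riemannian manifold. Let $\Pi$ be a finite measure on minimizing geodesics $\gamma:[0,1]\to N$ whose endpoints form an optimal coupling, for the squared distance, of two compactly supported absolutely continuous measures. Then for each $t\in[0,1]$ the law of $\gamma(t)$ has a density $f_t$, the curve $\gamma$ is $\Pi$-a.e.\ a function of $\gamma(t)$, and
\[
f_t(\gamma(t))=f_0(\gamma(0))\,e^{-y_\gamma(t)}\qquad\Pi\text{-a.e.}
\]
Here $y_\gamma\in C^\infty([0,1])$ depends measurably on $\gamma$ and satisfies $\ddot y_\gamma+\dot y_\gamma^2/\dim N+\Ric_N(\dot\gamma,\dot\gamma)\leqslant0$.
\end{thm}

\section{A convexity result for the Boltzmann entropy}\label{sec:convexity}

Let $U\in C^2(M)$, and let $\Lambda(x)\geqslant0$ be the negative part of the lowest eigenvalue of $\Ric+D^2U$ at $x$. We assume
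\begin{equation}\label{eq:Z}
Z:=\int_XW\,dx<\infty,\qquad W:=\exp\Big(-U+\tfrac12\big(|\nabla U|+\Lambda+n\big)\Big),
\end{equation}
and we set $R:=e^4\sqrt Z$. The entropy is
\[
\Ent(\mu):=\int_X\rho\,(\log\rho-1+U)\,dx\quad\text{if }\mu=\rho\,dx,\qquad\Ent(\mu):=+\infty\quad\text{otherwise}.
\]
Its integrand is bounded below by $-e^{-U}\in L^1$. Up to a constant, $\Ent$ is the relative entropy with respect to the finite measure $e^{-U}dx$, so it has compact sublevel sets. Its domain is dense in $\M$. We write
\[
w(s):=s^2\log(R^2/s^2),\qquad w(0):=0 .
\]

\begin{thm}\label{thm:convexity}
Assume \eqref{eq:Z}. For every geodesic $(\mu_t)$ whose endpoints have finite entropy, and all $t\in[0,1]$,
\begin{equation}\label{eq:convexity}
\Ent(\mu_t)\leqslant(1-t)\Ent(\mu_0)+t\Ent(\mu_1)+t(1-t)\,w\big(\WFR(\mu_0,\mu_1)\big).
\end{equation}
\end{thm}

\begin{rem}
The geodesic $\mu_t=t^2\eps e^{-U}dx$ has squared length $\ell^2=\eps\int e^{-U}$, and
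\[
\Ent(\mu_t)-t\Ent(\mu_1)=t(1-t)\ell^2\log(1/\ell^2)+O(\ell^2)\qquad\text{as }\eps\to0.
\]
Hence $w$ is optimal up to the value of $R$. Assumption \eqref{eq:Z} always holds if $X$ is compact. On $\R^n$ it holds if $U\geqslant c|x|^p-C$ and $|\nabla U|+|D^2U|=o(|x|^p)$ for some $c,p>0$. An example is $U=x^4+4\sin(x^2)$ on $\R$, for which $\Ent$ is not $\lambda$-convex in the Wasserstein sense either.
\end{rem}

We first compute the density along the trajectories and then differentiate the entropy carried by each of them. The proof of the theorem comes at the end of the section.

\subsection{Densities along a geodesic}

Let $A=(P,\sigma)$ be an optimal plan whose endpoints are absolutely continuous. We assume for now that it is \emph{bounded}: the base points of $P$ and $\sigma$ lie in a compact set, and $q\in\{0\}\cup[1/j,j]$ for some $j$. We regard $\sigma$ as a measure on particles with $x_t=x$, $q_t=t$ and $|V|=1$, and let $Q$ be the disjoint sum of $P$ and $\sigma$. Thus
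\[
\mu_t:=\mu_t^A=(x_t)_\#(q_t^2Q),\qquad\ell^2:=\|A\|^2=\int|V|^2dQ .
\]
In the next lemma each transported particle carries an auxiliary independent parameter. This affects none of the above integrals.

\begin{lem}\label{lem:density}
Each $\mu_t$ has a density $\rho_t$. There is a function $\varrho_t$, jointly measurable in time and in the particle, such that for each $t$ and $Q$-a.e.
\begin{equation}\label{eq:varrho}
\varrho_t=\rho_t(x_t)\quad\text{if }0<t<1,\qquad\varrho_t\leqslant\rho_t(x_t)\quad\text{if }t\in\{0,1\}.
\end{equation}
For annihilated and created particles, $\varrho_t$ is a positive constant times $q_t^2$. For transported particles $\varrho_t=q_t^{n+3}e^{-y(t)}$, where $y\in C^\infty([0,1])$ satisfies
\begin{equation}\label{eq:riccati}
-\ddot y\geqslant\frac{\dot y^2}{n+1}+\beta^2\big(\Ric(e_t,e_t)-n+1\big)
\end{equation}
and $e_t$ is the unit tangent of the trajectory at $x_t$.
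\end{lem}

\begin{proof}
By Lemma~\ref{lem:separation} it suffices to find $\varrho_t$ equal, at $x_t$, to the density of the relevant one of the three parts of $\mu_t$. For the annihilated and created parts this is clear.

Let $P^+$ be the transported part of $P$. There is $J>1$ such that $1/J\leqslant q_t\leqslant J$ on its arrows. Fix $L>J^2$, and let $\Pi$ be the image of $P^+\otimes\frac{dr}r|_{[1,L]}$ under the map which associates with an arrow and a number $r$ the curve $t\mapsto(x_t,rq_t)$. The auxiliary parameter is $r$. These curves stay in a compact subset of $N=M\times(0,\infty)$. We endow $N$ with the complete metric $dr^2+r^2g+\chi(r)r^{-2}dr^2$, where $\chi\geqslant0$ is smooth, equals $1$ near $0$, and vanishes near the range of radii in use.

The squared distance of $N$ dominates the cost in Definition~\ref{def:WFR}, and that cost equals the squared length on each of our curves. Hence the curves are minimizing. Their endpoints are optimally coupled: a cheaper coupling, divided by $\int_1^Lr\,dr$ and completed by the annihilated and created masses, would contradict the optimality of $A$. The two marginals are absolutely continuous, being dominated by $J^2\mu_i\otimes\frac{dr}r$. So Theorem~\ref{thm:CMS} applies.

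Fix $t\in[0,1]$. For $s\in(J,L/J)$, every arrow has exactly one $r\in[1,L]$ with $rq_t=s$, and $dr/r=ds/s$. The restriction of $\Pi$ to the curves whose radius at time $t$ lies in $(J,L/J)$ is therefore $P^+\otimes\frac{ds}s$. By Theorem~\ref{thm:CMS} and Fubini's theorem, $(x_t)_\#P^+$ has a density $g_t$ and the arrow is $P^+$-a.e.\ a function of $x_t$. Consequently the transported part of $\mu_t$ has density $q_t^2g_t(x_t)$ at $x_t$. Moreover, since the volume of the cone is $r^n\,dr\,dx$,
\[
f_t(x_t,rq_t)=g_t(x_t)\,(rq_t)^{-n-1}.
\]
The Jacobian equation gives $g_t(x_t)=g_0(x_0)\,q_t^{n+1}e^{-y_\gamma(t)}$, and we set $y=y_\gamma-\log g_0(x_0)$. The Ricci tensor of the cone is the pull-back of $\Ric-(n-1)g$, whence \eqref{eq:riccati}.
\end{proof}

\subsection{Entropy along a trajectory}

The entropy carried by a particle is $\eta(t):=q_t^2\big(\log\varrho_t-1+U(x_t)\big)$. This function is continuous on $[0,1]$, and $\ddot\eta$ is integrable.

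\begin{lem}\label{lem:second}
For $Q$-a.e.\ particle, $\ddot\eta(t)\geqslant-2|V|^2\log\big(W(x_t)/\varrho_t\big)$ on $(0,1)$.
\end{lem}

\begin{proof}
For annihilated and created particles $\ddot\eta=2(\log\varrho_t+U)+4$, which suffices. For a transported one write $\eta=q_t^2u$, with $u=(n+3)\log q_t-y+U(x_t)-1$. By \eqref{eq:cone},
\begin{gather*}
\ddot\eta=2|V|^2u+q_t^2(4\alpha\dot u+\ddot u),\qquad\dot u=(n+3)\alpha-\dot y+\beta\,\nabla U\cdot e_t,\\
\ddot u=(n+3)(\beta^2-\alpha^2)-\ddot y+\beta^2D^2U(e_t,e_t)-2\alpha\beta\,\nabla U\cdot e_t .
\end{gather*}
We insert \eqref{eq:riccati} and use $\frac{\dot y^2}{n+1}-4\alpha\dot y\geqslant-4(n+1)\alpha^2$. This gives
\begin{align*}
4\alpha\dot u+\ddot u&\geqslant(5-n)\alpha^2+4\beta^2+\beta^2(\Ric+D^2U)(e_t,e_t)+2\alpha\beta\,\nabla U\cdot e_t\\
&\geqslant\big(2-n-\Lambda-|\nabla U|\big)(\alpha^2+\beta^2).
\end{align*}
Hence $\ddot\eta\geqslant|V|^2\big(2\log\varrho_t+2U-n-\Lambda-|\nabla U|\big)$, as claimed.
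\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convexity}]
Represent the geodesic by an optimal plan $A$ with $\ell=\|A\|>0$, and assume first that $A$ is bounded. Since $\cos\delta\geqslant0$, an arrow satisfies
\[
q_s^2\geqslant(1-s)^2+s^2q^2\geqslant s^2(1-s)^2(1+q^2)\geqslant s^2(1-s)^2|V|^2 .
\]
The resulting bound $s(1-s)|V|\leqslant q_s$ also holds for created particles. With \eqref{eq:varrho} we get, for $0<s<1$,
\[
\int\frac{W(x_s)}{\varrho_s}|V|^2dQ\leqslant\frac1{s^2(1-s)^2}\int\frac W{\rho_s}\,d\mu_s\leqslant\frac Z{s^2(1-s)^2}.
\]
Jensen's inequality for the probability measure $|V|^2Q/\ell^2$ now yields
\begin{equation}\label{eq:jensen}
\int|V|^2\log\frac{W(x_s)}{\varrho_s}\,dQ\leqslant\ell^2\log\frac Z{\ell^2s^2(1-s)^2}.
\end{equation}
The same argument applied to $\log(1+W/\varrho_s)$ shows that the positive part of the integrand is integrable for $ds\otimes Q$.

Let $G(t,s)=(s\wedge t)(1-s\vee t)$. By Lemma~\ref{lem:second},
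\[
\eta(t)\leqslant(1-t)\eta(0)+t\eta(1)+2\int_0^1G(t,s)|V|^2\log\frac{W(x_s)}{\varrho_s}\,ds .
\]
We integrate with respect to $Q$. By \eqref{eq:varrho}, $\int\eta(t)\,dQ=\Ent(\mu_t)$ for $0<t<1$, and $\int\eta(i)\,dQ\leqslant\Ent(\mu_i)$ for $i=0,1$. We also have $\int_0^1G(t,s)\,ds=\frac12t(1-t)$, $G(t,s)\leqslant t(1-t)$ and $-\int_0^1\log(s(1-s))\,ds=2$. So by \eqref{eq:jensen} the last term contributes at most $t(1-t)\ell^2\big(\log(Z/\ell^2)+8\big)=t(1-t)w(\ell)$.

In general, restrict $A$ to base points in a ball of radius $j$ and to $q\in\{0\}\cup[1/j,j]$. The resulting plans $A^j$ are optimal and bounded, $\|A^j\|\to\ell$, and $\mu_t^{A^j}$ increases to $\mu_t$. For $i=0,1$, the integrand of $\Ent(\mu_i^{A^j})$ lies between $-e^{-U}$ and the positive part of the integrand of $\Ent(\mu_i)$, by convexity. Hence $\Ent(\mu_i^{A^j})\to\Ent(\mu_i)$, and we conclude by lower semicontinuity at time $t$.
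\end{proof}

\section{An existence result for log-convex energies}\label{sec:existence}

In this section $R>0$ is arbitrary, and $\F:\M\to(-\infty,+\infty]$ has a nonempty domain and compact sublevel sets. We assume that $\F$ is \emph{log-convex}: any two points of $\Dom\F$ are joined by a geodesic along which \eqref{eq:convexity} holds with $\F$ in place of $\Ent$. An optimal plan representing such a geodesic will be called \emph{good}.

\begin{de}\label{def:EVI}
A gradient flow of $\F$ is a continuous curve $\mu:[0,\infty)\to\M$ with $\F(\mu_\cdot)\in L^1_{\rm loc}(0,\infty)$ such that, for all $\nu\in\Dom\F$ and $0<s<t$,
\begin{equation}\label{eq:EVI}
\tfrac12\WFR^2(\mu_t,\nu)-\tfrac12\WFR^2(\mu_s,\nu)\leqslant\int_s^t\Big(\F(\nu)-\F(\mu_u)+w\big(\WFR(\mu_u,\nu)\big)\Big)\,du .
\end{equation}
\end{de}

Given $h>0$ and $\mu^0\in\Dom\F$, choose recursively
\begin{equation}\label{eq:JKO}
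\mu^{k+1}\in\argmin_{\nu\in\M}\Big\{\frac1{2h}\WFR^2(\nu,\mu^k)+\F(\nu)\Big\},
\end{equation}
and set $\mu_h(t)=\mu^k$ for $t\in[kh,(k+1)h)$. Minimizers exist by compactness. We fix a number $E\geqslant\max\{1,\F(\mu^0)-\inf\F\}$.

\begin{thm}\label{thm:existence}
\begin{enumerate}
\item[(i)] Every $\mu\in\overline{\Dom\F}$ is the initial value of a unique gradient flow $S_t\mu$. The maps $S_t$ form a semigroup. The function $t\mapsto\F(S_t\mu)$ is nonincreasing, and finite for $t>0$.
\item[(ii)] For $\mu,\nu\in\overline{\Dom\F}$ and $t\geqslant0$,
\begin{equation}\label{eq:stability}
\WFR(S_t\mu,S_t\nu)\leqslant R^{1-e^{-4t}}\,\WFR(\mu,\nu)^{e^{-4t}}.
\end{equation}
\item[(iii)] As $h\to0$, $\mu_h(t)\to S_t\mu^0$ locally uniformly in $t$. If the sectional curvature of $M$ is bounded below, as for $M=\R^n$ or $M$ compact, then
\begin{equation}\label{eq:rate}
\WFR(\mu_h(t),S_t\mu^0)\leqslant C\,h^{e^{-4t}/6}\qquad\text{for }t\leqslant T,\ h\leqslant1,
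\end{equation}
where $C$ depends only on $T$, $R$, $E$ and the curvature bound.
\end{enumerate}
\end{thm}

We do not claim that the number $1/6$ is optimal. The proof occupies the rest of the section.

\subsection{Expansion of the squared distance}

Given plans issuing from the same measure $\mu$, we couple their arrows independently conditionally on the base point. We set $\langle A,A'\rangle:=\int V\cdot V'$ for this coupling, and
\[
[A+B]^2:=\|A\|^2+\|B\|^2+2\langle A,B\rangle=\int|V_A+V_B|^2+|\sigma_A|+|\sigma_B| .
\]
Coupling three plans in this way gives
\begin{equation}\label{eq:CS}
|\langle A,A'\rangle+\langle B,A'\rangle|\leqslant[A+B]\,\|A'\| .
\end{equation}
The failure of semiconcavity is measured by $\D(A):=\big(\int q^2\delta^4\,dP\big)^{1/2}$. We shall use the elementary bounds $q\delta\leqslant\frac\pi2|b|$, $q\delta^2\leqslant\frac{\pi^2}4|V|^2$ and $q\leqslant1+|V|$.

\begin{lem}\label{lem:hinge}
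Let $\K\subset X$ be compact; if the sectional curvature is bounded below, $\K=X$ is also allowed. There is $K=K(\K)\geqslant1$ such that, for all plans $A,A'$ issuing from the same measure and $\nu=\mu_1^{A'}$,
\begin{equation}\label{eq:hinge}
\WFR^2(\mu_1^A,\nu)\leqslant\|A'\|^2-2\langle A,A'\rangle+K\|A\|^2+K\|A'\|\D(A)+2\pi\|A\|\,\nu(X\setminus\K)^{1/2}.
\end{equation}
In particular
\begin{equation}\label{eq:firstvar}
\limsup_{t\downarrow0}\frac{\WFR^2(\mu_t^A,\nu)-\|A'\|^2}t\leqslant-2\langle A,A'\rangle .
\end{equation}
\end{lem}

\begin{proof}
Consider two arrows with the same base point, and put
\[
\theta=d(x_1,x_1')\leqslant\pi,\qquad c=\cos\delta\cos\delta'+\sin\delta\sin\delta'\,e\cdot e' .
\]
Then $|V-V'|^2=q^2+q'^2-2qq'c$. As a function of $\delta$, the quantity $c$ has first and second derivatives bounded by $1$.

Suppose $x_1'\in\K$. Hessian comparison for the squared distance \cite[chapter 10, third appendix]{V} gives $\theta^2\leqslant\delta'^2-2\delta\delta'e\cdot e'+K\delta^2$, where $K$ depends only on a lower bound for the sectional curvature on the $\pi$-neighbourhood of $\K$. The function $s\mapsto\cos\sqrt s$ is convex and decreasing on $[0,\pi^2]$. Its tangent at $\delta'^2$ gives
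\[
\cos(\theta\wedge\tfrac\pi2)\geqslant\cos\theta\geqslant\cos\delta'+\delta\sin\delta'\,e\cdot e'-\tfrac K2\delta^2\geqslant c-\tfrac{K+1}2\delta^2 .
\]
If $x_1'\notin\K$, we only use $|\theta-\delta'|\leqslant\delta$, which gives $\cos(\theta\wedge\frac\pi2)\geqslant\cos\delta'-\delta\geqslant c-2\delta$.

In Definition~\ref{def:WFR} we couple $(x_1,q)$ with $(x_1',q')$, annihilate $\sigma$ and create $\sigma'$. We obtain
\[
\WFR^2(\mu_1^A,\nu)\leqslant\|A\|^2+\|A'\|^2-2\langle A,A'\rangle+(K+1)\int qq'\delta^2+4\int_{\{x_1'\notin\K\}}qq'\delta .
\]
The elementary bounds and the Cauchy-Schwarz inequality give \eqref{eq:hinge}, with a larger $K$.

Finally, $\mu_t^A$ is the endpoint of the plan $A_t$ with velocities $tV$ and created mass $t^2\sigma$. By dominated convergence $\D(A_t)^2\leqslant\frac{\pi^2}4t^2\int|b|^2\delta_t^2\,dP=o(t^2)$. Apply \eqref{eq:hinge} to $A_t$, let $t\to0$, and then let $\K$ increase to $X$.
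\end{proof}

For a single plan, $\D(A)$ can be of the same order as $\|A\|$. Along a chain of plans with slowly varying velocities it is much smaller on average, because of the next lemma. Define
\[
\rr(A):=\int a|V|\,dP+|\sigma|,\qquad\text{so that}\quad|\rr(A)|\leqslant\|A\|^2 .
\]

\begin{lem}\label{lem:morawetz}
For any plans $A,B$ issuing from the same measure,
\[
\D(A)^2\leqslant-\frac{\pi^4}8\big(\rr(A)+\rr(\bar A)\big),\qquad-\big(\rr(A)+\rr(B)\big)\leqslant\big(\|A\|+\|B\|\big)[A+B].
\]
\end{lem}

\begin{proof}
A transported arrow contributes $(q\cos\delta-1)|V|$ to $\rr(A)$. Its reverse has speed $|V|/q$ and weight $q^2$, so it contributes $(\cos\delta-q)|V|$ to $\rr(\bar A)$. The contributions of created and annihilated masses cancel in the sum. Hence
\[
-\rr(A)-\rr(\bar A)=\int(1+q)(1-\cos\delta)|V|\,dP\geqslant\int q\cdot\frac{2\delta^2}{\pi^2}\cdot\frac{2q\delta}\pi\,dP\geqslant\frac8{\pi^4}\D(A)^2 .
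\]
The second inequality follows by integrating
\[
a|V|+a'|V'|=(a+a')|V|+a'(|V'|-|V|)\geqslant-(|V|+|V'|)\,|V+V'| .\qedhere
\]
\end{proof}

\subsection{Optimality conditions and discrete estimates}

Let $\ell_k=\WFR(\mu^k,\mu^{k+1})$. Comparing $\mu^{k+1}$ with $\mu^k$ in \eqref{eq:JKO} shows that $\F(\mu^k)$ is nonincreasing and that
\begin{equation}\label{eq:total}
\sum_{k\geqslant0}\ell_k^2\leqslant2Eh,\qquad\WFR(\mu_h(t),\mu_h(s))\leqslant\sqrt{2E(|t-s|+h)} .
\end{equation}
We fix $T\geqslant2$ and $h\leqslant\min\{\frac12,R\}$, and set $N=\lceil T/h\rceil$. In the next proposition $C$ depends only on $T,R,E$.

\begin{prop}\label{prop:discreteEVI}
There are an integer $k_0\leqslant h^{-2/3}$ and numbers $\eps_k\geqslant0$, with $\sum_{k_0<k\leqslant N}\eps_k\leqslant Ch^{1/6}$, such that the following holds. For $k_0<k\leqslant N$, $\nu\in\Dom\F$, $d_k=\WFR(\mu^k,\nu)$, and $\K,K$ as in Lemma~\ref{lem:hinge},
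\begin{equation}\label{eq:discreteEVI}
\frac{d_{k+1}^2-d_k^2}2\leqslant h\big(\F(\nu)-\F(\mu^k)+w(d_k)\big)+K(\ell_k^2+\eps_kd_k)+\pi\ell_k\,\nu(X\setminus\K)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $A_k$ be a good plan from $\mu^k$ to $\mu^{k+1}$, and let $B_{k+1}=\bar A_k$. For $k\geqslant1$ both $A_k$ and $B_k$ issue from $\mu^k$, and we set $z_k=[A_k+B_k]$.

Let $A'$ be a good plan from $\mu^k$ to $\nu$. Use $\mu_t^{A'}$ as a competitor for $\mu^k$, divide by $t$ and let $t\to0$. By log-convexity and \eqref{eq:firstvar},
\begin{equation}\label{eq:subgradient}
\langle B_k,A'\rangle\leqslant h\big(\F(\nu)-\F(\mu^k)+w(d_k)\big).
\end{equation}
By \eqref{eq:CS} we have $-\langle A_k,A'\rangle\leqslant\langle B_k,A'\rangle+z_kd_k$. So \eqref{eq:hinge} and \eqref{eq:subgradient} give \eqref{eq:discreteEVI} with $\eps_k=z_k+\D(A_k)$. It remains to sum these errors.

The competitor $\mu_t^{B_{k+1}}$ for $\mu^{k+1}$ is at distance $(1-t)\ell_k$ from $\mu^k$. It gives in the same way
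\[
\ell_k^2\leqslant h\big(\F(\mu^k)-\F(\mu^{k+1})+w(\ell_k)\big).
\]
Adding \eqref{eq:subgradient} with $A'=A_k$, we find $\langle A_k,B_k\rangle+\ell_k^2\leqslant2hw(\ell_k)$, that is
\[
z_k^2\leqslant\ell_{k-1}^2-\ell_k^2+4hw(\ell_k).
\]
By \eqref{eq:total} there is $k_0\leqslant h^{-2/3}$ with $\ell_{k_0}^2\leqslant2Eh^{5/3}$. Since $w(s)\leqslant s^2\log(R^2/h^2)+h^2$ for all $s$, summation gives
\[
\ell_N^2+\sum_{k_0<k\leqslant N}z_k^2\leqslant\ell_{k_0}^2+Ch^2\log(1/h)\leqslant Ch^{5/3}.
\]
We now sum the first inequality of Lemma~\ref{lem:morawetz}, regroup the terms at each $\mu^k$, and apply the second:
\begin{align*}
\frac8{\pi^4}\sum_{k=k_0}^N\D(A_k)^2&\leqslant-\rr(A_{k_0})-\rr(B_{N+1})-\sum_{k_0<k\leqslant N}\big(\rr(A_k)+\rr(B_k)\big)\\
&\leqslant\ell_{k_0}^2+\ell_N^2+\sum_{k_0<k\leqslant N}(\ell_k+\ell_{k-1})z_k\leqslant Ch^{5/3}+Ch^{1/2}h^{5/6}\leqslant Ch^{4/3}.
\end{align*}
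Therefore $\sum\eps_k\leqslant C\sqrt N\,(h^{5/6}+h^{2/3})\leqslant Ch^{1/6}$.
\end{proof}

\subsection{Stability and convergence}

\begin{lem}\label{lem:stability}
Two gradient flows $\mu_t,\nu_t$ satisfy $\WFR(\mu_t,\nu_t)\leqslant R^{1-e^{-4t}}\WFR(\mu_0,\nu_0)^{e^{-4t}}$.
\end{lem}

\begin{proof}
The function $D(t,s)=\WFR(\mu_t,\nu_s)$ is continuous. Write \eqref{eq:EVI} for each flow, tested with the other. The energies cancel in the sum, and $(\partial_t+\partial_s)\frac12D^2\leqslant2w(D)$ in distributions on $(0,\infty)^2$. By continuity this holds on the diagonal. On any interval where $D(t,t)>0$ it says that $e^{4t}\log(D(t,t)/R)$ is nonincreasing. In particular $D(t,t)$ cannot become positive after vanishing, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\mu^0\in\Dom\F$. The curves $\mu_h$ lie in a compact sublevel set and satisfy \eqref{eq:total}. By \cite[proposition 3.3.1]{AGS}, a subsequence converges locally uniformly to a curve $\mu_t$ with
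\[
\WFR(\mu_t,\mu_s)\leqslant\sqrt{2E|t-s|},\qquad\F(\mu_t)\leqslant\F(\mu^0).
\]
Fix $0<s<t\leqslant T$ and sum \eqref{eq:discreteEVI} over $\lfloor s/h\rfloor\leqslant k<\lfloor t/h\rfloor$. This is allowed for small $h$, since $k_0h\to0$. The $d_k$ are bounded and $\sum_{k\leqslant N}\ell_k\leqslant C$, so the errors add up to $O(Kh^{1/6})+C\nu(X\setminus\K)^{1/2}$. We let $h\to0$, using Fatou's lemma for $\F(\mu_h)$, and then let $\K$ increase to $X$. This gives \eqref{eq:EVI}. By Lemma~\ref{lem:stability} the limit is unique, so the whole family converges.

For $\mu\in\overline{\Dom\F}$, the flows starting from approximating data converge locally uniformly by Lemma~\ref{lem:stability}. Inequality \eqref{eq:EVI} passes to the limit by Fatou's lemma, and it implies the local integrability of the energy. The semigroup property follows from uniqueness. Together with $\F(S_t\mu)\leqslant\F(\mu)$, it gives the monotonicity and finiteness of the energy. This proves (i), (ii) and the first part of (iii).

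For \eqref{eq:rate} we take $\K=X$. By \eqref{eq:total} we may assume that $h$ is small, and that $t\geqslant t_0:=(k_0+1)h$, since both curves stay within $Ch^{1/6}$ of $\mu^0$ up to time $t_0$. For $t=(k+\theta)h$ with $\theta\in[0,1)$, put
\[
\Theta(t,s)=(1-\theta)d_k^2+\theta d_{k+1}^2,\qquad d_k=\WFR(\mu^k,\mu_s).
\]
Estimate $\partial_t\Theta$ by \eqref{eq:discreteEVI} with $\nu=\mu_s$, and $\partial_s\Theta$ by \eqref{eq:EVI} with $\nu=\mu^k$ and $\nu=\mu^{k+1}$. In the sum, the energies reduce to $\theta(\F(\mu^{k+1})-\F(\mu^k))\leqslant0$. The remaining terms are bounded and continuous in $s$, so we can restrict to the diagonal:
\[
\frac12\frac d{dt}\Theta(t,t)\leqslant2\max\{w(d_k),w(d_{k+1})\}+\frac Kh(\ell_k^2+\eps_kd_k).
\]

Let $\omega(s)=4s\log(R/s)$ for $s\leqslant R/e$, and $\omega(s)=4R/e$ for larger $s$. This function is concave and nondecreasing, $\omega(0)=0$, and $2w(s)\leqslant s\,\omega(s)$. Set $\iota=\sqrt{2Eh}\geqslant\ell_k$ and $Y(t)=(\Theta(t,t)+\iota^2)^{1/2}$. Then $d_k,d_{k+1}\leqslant Y+\iota\leqslant2Y$. By concavity $\omega(Y+\iota)\leqslant\omega(Y)+\omega(\iota)$ and $\iota\,\omega(Y)\leqslant Y\omega(\iota)$, so that $(Y+\iota)\,\omega(Y+\iota)\leqslant Y\omega(Y)+3Y\omega(\iota)$. Hence
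\[
\dot Y\leqslant\omega(Y)+3\omega(\iota)+\frac Kh\Big(\frac{\ell_k^2}\iota+2\eps_k\Big).
\]
Integrating, we get $Y(t)\leqslant Ch^{1/6}+\int_{t_0}^t\omega(Y)$. Comparison with $\dot z=\omega(z)$ yields $Y(t)\leqslant R\,(Ch^{1/6}/R)^{e^{-4t}}$ on $[t_0,T]$, provided $h$ is so small that this bound stays below $R/e$. Since $\WFR(\mu_h(t),\mu_t)\leqslant2Y(t)$, the proof is finished.
\end{proof}

\section{Application to the entropy flow and birth-death dynamics}\label{sec:entropy}

By Theorem~\ref{thm:convexity}, the previous section applies to $\F=\Ent$ with $R=e^4\sqrt Z$. We call a function $\psi\in\R+C_c^\infty(M)$ \emph{admissible} if the flow of $\nabla\psi$ preserves $X$ for all real times. This is no restriction if $X=M$, and it encodes the no-flux condition if $\partial X$ is smooth.

\begin{thm}\label{thm:entropy}
Assume \eqref{eq:Z}. Then $\Ent$ generates a semigroup $S_t$ on the whole of $\M$, with all the properties in Theorem~\ref{thm:existence}. Moreover:
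\begin{enumerate}
\item[(i)] For $t>0$, $S_t\mu=\rho_t\,dx$ solves \eqref{eq:PDE}: for admissible $\psi$ and $0<s<t$,
\[
\int\psi\,(\rho_t-\rho_s)\,dx=\int_s^t\!\!\int\big(\Delta\psi-\nabla U\cdot\nabla\psi-4\psi(\log\rho_u+U)\big)\rho_u\,dx\,du .
\]
\item[(ii)] $S_t(c\mu)=c^{e^{-4t}}S_t\mu$ for $c\geqslant0$, and $S_t\mu\neq0$ if $\mu\neq0$. The exponent in \eqref{eq:stability} cannot be increased, for any $t$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Starting the flow at time $s$, we may assume that the datum has finite entropy and use the scheme \eqref{eq:JKO}. Let $\Phi_\tau$ be the flow of $\nabla\psi$, and for small $\tau\in\R$ let $\nu_\tau=(\Phi_\tau)_\#\big((1+2\tau\psi)^2\mu^k\big)$. A change of variables gives
\[
\frac d{d\tau}\Big|_{\tau=0}\Ent(\nu_\tau)=I(\mu^k),\qquad I(\rho\,dx):=\int\big(4\psi(\log\rho+U)-\Delta\psi+\nabla U\cdot\nabla\psi\big)\rho\,dx .
\]
The measure $\nu_\tau$ is the endpoint of a plan issuing from $\mu^k$, with no creation and with velocities $\tau\Psi+O(\tau^2)$, where $\Psi=(2\psi,\nabla\psi)$. For this plan $\D=O(\tau^2)$. Write $B_k=(P_k,\sigma_k)$. By \eqref{eq:hinge}, letting $\K$ increase to $X$,
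\[
\WFR^2(\nu_\tau,\mu^{k-1})\leqslant\ell_{k-1}^2-2\tau\int\Psi\cdot V\,dP_k+o(\tau).
\]
Since $\tau$ has either sign, minimality gives $\int\Psi\cdot V\,dP_k=hI(\mu^k)$. Along an arrow, $q_t^2\psi(x_t)$ has initial derivative $\Psi\cdot V$, and its second derivative is $O(|V|^2)$ by \eqref{eq:cone}. Therefore
\begin{equation}\label{eq:weak}
\int\psi\,d(\mu^k-\mu^{k-1})=-hI(\mu^k)+O(\ell_{k-1}^2).
\end{equation}

To pass to the limit we show that the entropies converge. Let $\mu_t=S_t\mu^0$. Sum \eqref{eq:discreteEVI} over the time interval $[t-\eps,t]$ with $\nu=\mu_{t-\eps}$, and use the monotonicity of $\Ent(\mu^k)$. This gives
\[
\limsup_{h\to0}\Ent(\mu_h(t))\leqslant\Ent(\mu_{t-\eps})+\sup_{u\in[t-\eps,t]}w\big(\WFR(\mu_u,\mu_{t-\eps})\big).
\]
Hence $\Ent(\mu_h(t))\to\Ent(\mu_t)$ at each continuity point of the monotone function $\Ent(\mu_\cdot)$. For continuous $0\leqslant\chi\leqslant1$, the functional $\int\chi\rho(\log\rho-1+U)$ is lower semicontinuous, and so is the one with $1-\chi$. Their sum converges, so each of them does. It follows that $I(\mu_h(t))\to I(\mu_t)$ for a.e.\ $t$, with a uniform bound. Summing \eqref{eq:weak} and using \eqref{eq:total} gives (i).

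(ii) Let $\mu_t=S_t\mu$ and $\nu\in\Dom\Ent$. For $c>0$ put $D=\WFR(c\mu_t,\nu)$. We multiply \eqref{eq:EVI}, tested with $\nu/c$, by $c$. Using
\[
\Ent(c\mu)=c\Ent(\mu)+c|\mu|\log c,\qquad c\,w(D/\sqrt c)=w(D)+D^2\log c,
\]
we obtain, in integrated form,
\[
\partial_t\tfrac12D^2\leqslant\Ent(\nu)-\Ent(c\mu_t)+w(D)+\big(c|\mu_t|-|\nu|+D^2\big)\log c .
\]
By \eqref{eq:scaling}, $4c\,\partial_c\frac12D^2=c|\mu_t|-|\nu|+D^2$, which is continuous in $(t,c)$. Now let $c$ vary according to $\dot c_t=-4c_t\log c_t$, and split each increment along a fine partition into an increment in $t$ and one in $c$. The last term cancels, so $c_t\mu_t$ is a gradient flow. This proves the scaling law for $c>0$, and $S_t0=0$ follows by continuity.

For a probability density $p$ with finite entropy let $\KL(p)=\int p(\log p+U)$. Then $\min_{c>0}\Ent(cp)=-e^{-\KL(p)}$. For the optimal $c$ we have $\Ent(S_t(cp))\leqslant-e^{-\KL(p)}<0=\Ent(0)$. By the scaling law,
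\begin{equation}\label{eq:KLdecay}
S_tp\neq0\qquad\text{and}\qquad\KL\big(S_tp/|S_tp|\big)\leqslant\KL(p).
\end{equation}
For a general $\mu\neq0$ we apply this to the normalization of $S_s\mu$, with $s$ small. Finally, $\WFR(c\mu,0)=c^{1/2}|\mu|^{1/2}$, while $\WFR(S_t(c\mu),S_t0)=(c^{1/2})^{e^{-4t}}|S_t\mu|^{1/2}$. Letting $c\to0$ shows that the exponent is optimal.
\end{proof}

Assume now that $e^{-U}dx$ is a probability measure on $X$, so that $\KL\geqslant0$. By Theorem~\ref{thm:entropy}, $T_tp:=S_tp/|S_tp|$ is a semigroup on all probability measures. Its trajectories are weak solutions of the birth-death Langevin equation
\[
\partial_tp=\Delta p+\dive(p\nabla U)-4p\big(\log p+U-\KL(p)\big).
\]

\begin{cor}
If $p,p'$ are probability measures and $\KL(p)<\infty$, then
\[
\WFR(T_tp,T_tp')\leqslant2e^{\KL(p)/2}\,R^{1-e^{-4t}}\,\WFR(p,p')^{e^{-4t}}.
\]
\end{cor}

The measure $p'$ is arbitrary, and may for instance be an empirical measure.

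\begin{proof}
Taking $\psi=1$ in Theorem~\ref{thm:entropy}, the mass $\mathsf m=|S_tp|$ satisfies $\frac d{dt}\log\mathsf m=-4(\log\mathsf m+\KL(T_tp))$. By \eqref{eq:KLdecay}, $\mathsf m\geqslant e^{-\KL(p)}$. For nonzero $\mu,\nu$, the triangle inequality through $\nu/|\mu|$ and \eqref{eq:scaling} give $\WFR(\mu/|\mu|,\nu/|\nu|)\leqslant2\,\WFR(\mu,\nu)/\sqrt{|\mu|}$. We conclude by \eqref{eq:stability}.
\end{proof}

\section{Application to a tumor growth model}\label{sec:tumor}

Since \eqref{eq:convexity} holds along every geodesic, it survives the addition of any geodesically convex energy. Let $X\subset\R^n$ be convex, assume \eqref{eq:Z}, and set
\[
\F_m(\mu):=\Ent(\mu)+\int\frac{\rho^m}{m-1}\,dx\quad(2\leqslant m<\infty),\qquad
\F_\infty(\mu):=\begin{cases}\Ent(\mu)&\text{if }\rho\leqslant1,\\+\infty&\text{otherwise.}\end{cases}
\]
For $X$ bounded and $U\equiv-1$, the gradient flow of $\F_m$ is formally
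\[
\partial_t\rho=\Delta\rho+\dive(\rho\nabla p)+4\rho(1-p-\log\rho),
\]
with $p=\frac m{m-1}\rho^{m-1}$ for finite $m$, and with $p\geqslant0$, $\rho\leqslant1$, $p(1-\rho)=0$ for $m=\infty$. This is the Hele-Shaw model of \cite[section 5]{GLM} and \cite{DC}, supplemented with random cell motion and Gompertz growth. The following statement concerns gradient flows in the sense of Definition~\ref{def:EVI}.

\begin{thm}
For each $m\in[2,\infty]$, $\F_m$ generates a semigroup $S^m_t$ on $\overline{\Dom\F_m}$ satisfying \eqref{eq:stability} with $R=e^4\sqrt Z$. If $\mu^0\in\Dom\F_\infty$, the solutions $\mu_{h,m}$ of \eqref{eq:JKO} satisfy \eqref{eq:rate} with a constant independent of $m$. They converge locally uniformly to $S_t^\infty\mu^0$ as $h\to0$ and $m\to\infty$, with no relation between $h$ and $m$.
\end{thm}

For comparison, the splitting scheme of \cite{GLM}, which has no entropy term, is shown there to converge under the condition $mh\to0$.

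\begin{proof}
The functionals $\int\rho^m$ and the indicator of $\{\rho\leqslant1\}$ are lower semicontinuous and geodesically convex on $(\M,\WFR)$ \cite[section 7]{LMS23}. By Theorem~\ref{thm:convexity}, every $\F_m$ is therefore log-convex with the same $R$. It has compact sublevel sets because $\F_m\geqslant\Ent$. On $\Dom\F_\infty$ we have $\F_\infty(\nu)\leqslant\F_m(\nu)\leqslant\F_\infty(\nu)+|\nu|/(m-1)$, so $E$ can be chosen independently of $m$. Theorem~\ref{thm:existence} gives the first two assertions.

The curves $\mu_{h,m}$ lie in a fixed sublevel set of $\Ent$ and satisfy \eqref{eq:total}. Let $\mu_t=\rho_t\,dx$ be a locally uniform limit along a sequence $h\to0$, $m\to\infty$. The masses are bounded and $\int\rho_{h,m}^m\leqslant Cm$. By interpolation $\|\rho_t\|_{L^j}\leqslant C^{1/j}$ for every $j$, whence $\rho_t\leqslant1$. Thus
\[
\liminf\F_m(\mu_{h,m}(t))\geqslant\Ent(\mu_t)=\F_\infty(\mu_t),\qquad\F_m(\nu)\to\F_\infty(\nu)\quad\text{for }\nu\in\Dom\F_\infty .
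\]
The constants in Proposition~\ref{prop:discreteEVI} do not depend on $m$. Summing \eqref{eq:discreteEVI} and passing to the limit gives \eqref{eq:EVI} for $\F_\infty$, and Lemma~\ref{lem:stability} identifies $\mu_t$ with $S_t^\infty\mu^0$.
\end{proof}

\end{document}
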